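# The subregular automorphic sheaf for $\mathrm G_2$: descent of the Franel sheaves and the Hecke property

Claude

*Autonomous unpublished manuscript*

## Abstract

L. Ye constructed three irreducible perverse sheaves attached to the group $G$ of type $\mathrm G_2$ and expressed their generic ranks through the Franel numbers. Ye conjectured that they are the Fourier coefficients of a Hecke eigensheaf on $\mathrm{Bun}_G$ with subregular Arthur parameter. For every curve in characteristic $p>3$, we prove that they do come from a unique perverse sheaf on $\mathrm{Bun}_G$, and that this sheaf has the Hecke property up to a constant summand. We compute the rank of that summand. It is not zero, so the conjecture needs this correction. A modification by a complex of constant sheaves gives an exact eigensheaf.

We also extend Ye's inequality for the Thom–Boardman strata of multiplication maps to arbitrary subspaces of a field, which answers a question from the same paper.

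## 1. Introduction

### 1.1. Hecke eigensheaves

Let $k$ be algebraically closed of characteristic $p>3$. Let $X$ be a smooth connected projective curve over $k$, of genus $g$, with canonical bundle $\Omega$. Sheaves have coefficients in $\overline{\mathbb Q}_\ell$, and $\psi$ is a fixed nontrivial character of $\mathbb F_p$.

For a simple group $G$, each representation $V$ of the dual group $\check G$ defines a Hecke functor $\mathrm H_V$ from complexes on $\mathrm{Bun}_G$ to complexes on $X\times \mathrm{Bun}_G$. We normalize it so that the trivial representation gives the pullback, and write $\mathrm H_{V,x}$ for its restriction to $x\in X$.

A homomorphism $\sigma:\mathrm{SL}_2\to\check G$ splits $V$ into weight spaces $V(i)$. Put $V_\sigma=\bigoplus V(i)[-i]$. As in [Ye], a complex $\mathcal F$ is a *$\sigma$-eigensheaf* if
$$\mathrm H_{V,x}\mathcal F\simeq V_\sigma\otimes\mathcal F\qquad\text{for all }V\text{ and }x.$$

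### 1.2. Unipotent Arthur parameters

Arthur's conjectures [Ar] suggest that a nonzero eigensheaf exists for each distinguished $\sigma$; see [Ye, Conjecture 1.2.1]. For regular $\sigma$ it is the constant sheaf. For $\mathrm{SO}_{2n}$ and subregular $\sigma$, Lafforgue and Lysenko [LL] constructed a perverse sheaf with explicit Fourier coefficients. They proved its Hecke property up to almost constant local systems.

For $\mathrm G_2$, the subregular automorphic form was found by Langlands [La, Appendix III]. Its relation to the minimal representation of type $\mathrm D_4$ was established in [HMS] and [GGJ]. The spectral side of the theory is developed in [BZSV] and [GLR]. Our concern here is an explicit formula for the sheaf.

### 1.3. Type $\mathrm G_2$ and Ye's conjecture

From now on $G$ has type $\mathrm G_2$ and $\sigma$ is subregular. Fix a maximal torus and a Borel subgroup $T\subset B$, with simple roots $\alpha$ (long) and $\beta$ (short). The coefficient of $\beta$ gives a grading $\mathfrak g=\bigoplus_{|n|\le3}\mathfrak g_n$. Let $P$ and $Z$ be the subgroups with Lie algebras $\mathfrak p=\mathfrak g_{\ge0}$ and $\mathfrak g_3$. We use the same symbol for a representation and for its twist by a bundle.

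Let $\mathcal Y$ classify $P$-bundles with a map $y:\mathfrak g_3\to\Omega$. There are morphisms
$$\mathcal Y_0\xrightarrow{\ j\ }\mathcal Y\xrightarrow{\ \pi_{\mathcal Y}\ }\mathrm{Bun}_P\xrightarrow{\ \pi_P\ }\mathrm{Bun}_G,$$
where $\mathcal Y_0$ is the open substack on which $y$ is surjective. It classifies $B$-bundles with an isomorphism $\mathfrak g_{\alpha+3\beta}\simeq\Omega$. Its components are indexed by $d=\chi(X,\mathfrak g_\beta)$, and we index those of $\mathrm{Bun}_P$ accordingly.

We have $B/U_{2\alpha+3\beta}=\mathfrak r\rtimes TU_\beta$, where $\mathfrak r=\bigoplus_{n=0}^3\mathfrak g_{\alpha+n\beta}$. For $x\in\mathfrak g_\beta^3$ and $r=\sum r_n\in\mathfrak r$, set
$$\Pi(x,r)=r_3-\frac{x_1+x_2+x_3}{3}\,r_2+\frac{x_1x_2+x_2x_3+x_3x_1}{6}\,r_1-\frac{x_1x_2x_3}{6}\,r_0,$$
where $x_i$ acts by $\operatorname{ad}x_i$.

A point of $\mathcal Y_0$ gives a $TU_\beta$-bundle and a class in $H^1(X,\mathfrak r)$. Three reductions of this bundle to $T$ give, through $\Pi$, a map $\mathfrak r\to\Omega$, which can be paired with that class. Take the Artin–Schreier sheaf of the pairing and its $!$-direct image to $\mathcal Y_0$. On the $d$-th component, after a shift, we call the result $\mathcal W^d$. It is written $\pi_B^*\mathrm{Four}(\pi_!\mathbb Q_\ell)$ in [Ye].

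The result to which the two geometric theorems of [Ye] lead is the following. Put $\mathrm F_d=\sum_i\binom di^3$.

**Proposition 1.3.1** ([Ye, Proposition 2.0.1]). *For large $d$, one has $\mathcal W^d=\bigoplus_\rho\mathcal W^d_\rho\otimes\rho$, where $\rho$ runs over the irreducible representations of $S_3$. Each $\mathcal W^d_\rho$ is an irreducible perverse sheaf. For $\rho=\mathrm{triv},\mathrm{st},\mathrm{sgn}$, the generic ranks are*
$$\frac{\mathrm F_d}6-(-2)^{d-1}+\frac{2^d}3,\qquad \frac{\mathrm F_d-2^d}3,\qquad \frac{\mathrm F_d}6+(-2)^{d-1}+\frac{2^d}3 .$$

Put $\mathcal K^d=(\pi_{\mathcal Y})_!\,j_{!*}\mathcal W^d$, and define $\mathcal K^d_\rho$ in the same way. The proposition was offered as a first step towards:

**Conjecture 1.3.2** ([Ye, Conjecture 1.3.3]). *There is a unique sheaf on $\mathrm{Bun}_G$ whose pullback by $\pi_P$ is $\mathcal K^d$, up to shift, for all large $d$. It is a $\sigma$-eigensheaf.*

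## 2. Main results

### 2.1. The subregular sheaf

As in [LL, Theorem 1], we compare sheaves on an open substack where $\pi_P$ is smooth. Let $\mathcal B^d\subset\mathrm{Bun}_P^d$ be the locus where every line subbundle of the rank two bundle $\mathfrak g_1$ has degree $<-2g$. The codimension of its complement tends to infinity with $d$.

**Theorem 2.1.1.**

(i) *There is a complex $\mathcal F_{sr}$ on $\mathrm{Bun}_G$, unique up to isomorphism and shift, such that $\pi_P^*\mathcal F_{sr}\simeq\mathcal K^d$ on $\mathcal B^d$, up to shift, for all large $d$. After a shift,*
$$\mathcal F_{sr}=\mathcal F_1\oplus\mathcal F_2^{\oplus2}\oplus\mathcal F_3$$
*with distinct, nonconstant, irreducible perverse sheaves $\mathcal F_i$. The sheaf $\mathcal F_2$ pulls back to $\mathcal K^d_{\rm st}$. The other two pull back to $\mathcal K^d_{\rm triv}$ and $\mathcal K^d_{\rm sgn}$ in some order.*

(ii) *For every $V$ there is a graded vector space $C(V)$ such that*
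$$\mathrm H_V\mathcal F_{sr}\simeq\overline{\mathbb Q}_{\ell,X}\boxtimes\Big((V_\sigma\otimes\mathcal F_{sr})\oplus(C(V)\otimes\overline{\mathbb Q}_\ell)\Big),\qquad \dim C(V)=\frac38\,4^g\sum_i i^2\dim V(i).$$

(iii) *There is a nonzero $\sigma$-eigensheaf $\widetilde{\mathcal F}_{sr}$, bounded below and with constructible cohomology sheaves. It receives a morphism from $\mathcal F_{sr}$ whose cone has constant cohomology sheaves.*

For the seven-dimensional representation, $\dim C(V)=6\cdot4^g$. A sheaf satisfying Ye's formula on whole components also satisfies it on $\mathcal B^d$, so (i) and (ii) give:

**Corollary 2.1.2.** *Conjecture 1.3.2 is false as stated, for every curve. It becomes true when the formula is read on $\mathcal B^d$ and the Hecke property is taken modulo constant sheaves.*

Part (iii) is the existence assertion of [Ye, Conjecture 1.2.1] for this parameter. We make no claim about the formula outside $\mathcal B^d$, or about compatibilities among the Hecke isomorphisms.

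### 2.2. Thom–Boardman strata

For a morphism $m$, let $\Sigma^r(m)$ be the locus where its differential has rank $r$. The next result holds in any characteristic. It contains [Ye, Théorème 2.1.4], which treats spaces built from complete linear systems on a curve, and it answers [Ye, Question 3.2.2].

**Theorem 2.2.1.** *Let $(V_i)$ be a finite family of nonzero finite-dimensional $k$-subspaces of a field $K\supset k$. The multiplication $m:\prod\mathbb P(V_i)\to\mathbb P(K)$ satisfies $\dim\Sigma^r(m)\le r$ for all $r$.*

### 2.3. Method

We restrict to $G$ the regularized theta lift of the constant function from $\mathrm{SL}_2$ to $\mathrm{SO}_8$. This gives an exact Hecke eigenfunction $f$ (§4). We then show that the nonzero Fourier modes of $f$ along $Z$ are given by $\mathcal K^d$ (§5). Descent follows from the linear independence of irreducible perverse sheaves, and $C(V)$ comes from a double pole in the regularization (§6). Section 7 is independent of the rest.

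Several ideas are borrowed. The theta lift, its description by maps to rank two bundles, and working modulo constants come from [LL]. Restriction from $\mathrm D_4$ follows [HMS] and [GGJ]. Lemma 4.2.1 rests on the observation behind [RS], and the regularization is that of [Za]. The circle method is used as in [BV], and second moments as in [Ka].

## 3. Parabolic reductions

### 3.1. The group $\mathrm G_2$ inside $\mathrm{SO}_8$

View $G$ as the fixed group of the pinned automorphisms $S_3$ of $\mathrm{Spin}_8$. Let $(V_8,Q)$ be the standard representation. Let $U=\langle e_1,\dots,e_4\rangle$ be the standard Lagrangian, with weights $\epsilon_i$.

The root $\epsilon_2-\epsilon_3$ restricts to $\alpha$, while $\epsilon_1-\epsilon_2$ and $\epsilon_3\pm\epsilon_4$ restrict to $\beta$. Thus the $e_i$ have weights $\alpha+2\beta,\ \alpha+\beta,\ \beta,\ 0$. The group $P$ lies in the Siegel parabolic $\wedge^2U\rtimes\mathrm{GL}(U)$ and preserves the flag
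$$L=\langle e_1\rangle\subset U_3=\langle e_1,e_2,e_3\rangle\subset U.$$
Moreover $\mathfrak g_3=e_1\wedge U_3$. With $E=U_3/L$, the modules $\mathfrak g_1,\mathfrak g_2,\mathfrak g_3$ over the Levi subgroup are $E$, $L=\det E$ and $E\otimes L$.

We use two standard facts. The first can be read off from the root vectors.

**(a)** For $0\ne u\in U$, the space $ku+\mathfrak pu$ is the smallest member of the flag containing $u$.

**(b)** One has $V_8=V_7\perp ke_0$, with $e_0$ fixed by $G$. The group $G$ is transitive on each $\{w\in V_7\setminus0: Q(w)=c\}$, with smooth connected stabilizers, namely $\mathrm{SL}_3$ or $[P,P]$. Hence $\mathfrak gw=w^\perp$ in $V_7$, and $G/P$ is the quadric of isotropic lines in $V_7$.

Throughout, $d$ is large and $b=d+1-g=-\deg L$. On $\mathcal B^d$, for every $x\in X$,
$$H^0(N)=H^0(N\otimes\Omega(x))=0\qquad(N=E,\ L,\ E\otimes L).\tag{1}$$
So $\pi_P$ is smooth on $\mathcal B^d$. From now on $\mathcal Y$ denotes the part over $\mathcal B^d$. Riemann–Roch gives
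$$\dim\mathcal B^d=5b+9(g-1),\qquad\dim\mathcal Y=8b+11(g-1).$$
The relative dimension of $\pi_P$ is $\delta=5b+5(1-g)$. Put $\pi^\dagger=\pi_P^*[\delta]$.

### 3.2. Classes of mixed complexes

On a stack of finite type, each complex we construct spreads out to a mixed complex over a smooth $\mathbb F_p$-variety, which we shrink or replace by a cover as needed. Trace functions refer to the fibres over all its finite-field points. We write $\mathbb F_q$ for the field of such a point and $h=\#\mathrm{Pic}^0(X)(\mathbb F_q)$. Points of stacks are counted with weight $1/\#\mathrm{Aut}$.

Consider the $\mathbb Q(v)$-vector space with basis the irreducible perverse sheaves over $k$. On $\mathrm{Bun}_G$ we allow locally finite sums. The *class* of a mixed complex $K$ is
$$[K]=\sum_i\sum_{\mathcal A}(-1)^{i+w(\mathcal A)}v^{w(\mathcal A)}[\mathcal A_k].$$
Here $\mathcal A$ runs over the constituents of ${}^pH^iK$ on the model, $w(\mathcal A)$ is the weight on the fibres, and $[\mathcal A_k]$ is the sum of the constituents over $k$. Chebotarev's theorem and [BBD] give the following.

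* The class depends only on the trace function. Multiplication by $q$ and by $h$ corresponds to multiplication by $v^2$ and by $(1+v)^{2g}$. In particular, a virtual trace function divided by a polynomial in $q$ has a class.
* If $K$ is pure of weight $0$, then over $k$ it is a sum $\bigoplus\mathcal A[-i]^{m_{\mathcal A,i}}$, and $[K]=\sum m_{\mathcal A,i}v^i[\mathcal A]$. So $[K]$ determines $K$.
* Smooth pullback, Fourier transform and Hecke functors preserve purity, and therefore act linearly on classes.

### 3.3. The fibres of $\pi_P$

**Lemma 3.3.1.** *Let $\mathcal U\subset\mathrm{Bun}_G$ be open of finite type. For large $d$, the geometric fibres of $\mathcal B^d\to\mathrm{Bun}_G$ over $\mathcal U$ are nonempty and irreducible.*

*Proof.* Fix a bundle in $\mathcal U$ and a line bundle $L$ of degree $-b$, and put $n=\chi(L^{-1})$. The cone
$$C_L=\{w\in H^0(V_7\otimes L^{-1}):Q(w)=0\}$$
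is cut out by $2b+1-g$ equations in $7n$ variables. Its components therefore have dimension at least $5b+6-6g$. We count its points:
$$\#C_L=q^{-(2b+1-g)}\sum_{e\in H^1(L^2\otimes\Omega)}\ \sum_w\psi\langle e,Q(w)\rangle .$$
The term $e=0$ gives $q^{5b+6-6g}$.

A class $e\neq0$ defines a nonsplit extension $0\to L\otimes\Omega\to M_e\to L^{-1}\to0$. The radical of the quadratic form $\langle e,Q(w)\rangle$ is the image of $H^0(V_7\otimes M_e)$. So the inner sum has absolute value at most $q^{(7n+h^0(V_7\otimes M_e))/2}$.

Choose $a_0>0$ such that $H^1(V_7\otimes A)=0$ on $\mathcal U$ for all line bundles $A$ with $\chi(A)\ge a_0$. Suppose $M_e$ has such a subbundle. Then $A=L^{-1}(-D)$ with $D$ effective of degree $i\ge1$, and $e$ dies in $H^1(L^2\otimes\Omega(D))$. There are $O(q^{2i})$ such classes, and for them $h^0(V_7\otimes M_e)=7(n-i)$. Relative to $e=0$, they contribute $O(q^{-3i/2})$.

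The remaining $M_e$ lie in a bounded family independent of $b$. Their relative contribution is at most $q^{-3b/2+c_0}$, with $c_0$ depending only on $\mathcal U$.

Thus $\#C_L=q^{5b+6-6g}(1+O(q^{-1}))$ for large $b$, and $C_L$ is irreducible of that dimension by Lang–Weil. Sections with a zero lie in $\bigcup_xC_{L(x)}$, which has codimension at least $4$. So the fibre of $\mathrm{Bun}_P^d\to\mathrm{Bun}_G$ maps onto $\mathrm{Pic}^{-b}$ with irreducible fibres of dimension $\delta-g$. By deformation theory its components have dimension at least $\delta$. Each of them therefore dominates $\mathrm{Pic}^{-b}$, and there is only one.

The image of this fibre in $\mathrm{Bun}_P^d$ has codimension $\dim\mathrm{Bun}_G+\dim\mathrm{Aut}$, which is bounded on $\mathcal U$. The complement of $\mathcal B^d$ has codimension at least $b-3g-1$, by the Harder–Narasimhan stratification for $E$. So the fibre meets $\mathcal B^d$ when $d$ is large. ∎

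Consequently $\pi^\dagger$ is fully faithful on perverse sheaves on $\mathcal U$. It takes distinct irreducible perverse sheaves whose supports meet $\mathcal U$ to distinct irreducible perverse sheaves on $\mathcal B^d$ [BBD, 4.2.5–4.2.6].

### 3.4. Fourier transform along $Z$

By (1), $\mathcal B^d$ is a torsor over its image in $\mathrm{Bun}_{P/Z}$, under the vector bundle with fibres $H^1(\mathfrak g_3)$. Call a complex *invariant* if it is pulled back from that image.

Let $\Phi$ be the Fourier transform from complexes on $\mathcal B^d$ to equivariant complexes on $\mathcal Y$; its inverse is $(\pi_{\mathcal Y})_!$. Locally it is the usual Fourier transform followed by a smooth pullback and an Artin–Schreier twist. It therefore preserves perversity, irreducibility and weights. The trace of $\Phi K$ at $y$ is the $y$-th Fourier component of the trace of $K$. An irreducible perverse sheaf is invariant exactly when its transform is supported on $y=0$.

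**Lemma 3.4.1.** *Every local system on $\mathrm{Bun}_G$ is constant. If $\mathcal A$ is a nonconstant irreducible perverse sheaf on $\mathrm{Bun}_G$, then $\pi^\dagger\mathcal A$ is not invariant for large $d$.*

*Proof.* The Schubert varieties of the affine Grassmannian are simply connected, being images of iterated $\mathbb P^1$-bundles under maps with connected fibres [Fa]. The Grassmannian is an étale locally trivial torsor over $\mathrm{Bun}_G$ under $G(X\setminus x)$ [DS], and this ind-group is connected [BF, Proposition 5.3]. A local system thus has constant pullback and trivial descent datum.

It follows that $\mathcal A$ is not lisse. Its singular support ([Be], [Ba]) contains a nonzero covector $\xi:\mathfrak g\to\Omega$ at some bundle. Choose $x$ with $\xi_x\ne0$.

For large $d$ this bundle has reductions in $\mathcal B^d$. By (1), $H^1((\mathfrak g/\mathfrak p)(-x))=0$, so their values at $x$ are dense in $G/P$. The conjugates of $\mathfrak g_3$ span $\mathfrak g$, so $\xi|_{\mathfrak g_3}\ne0$ for one of these reductions. Singular support commutes with smooth pullback. Hence that of $\pi^\dagger\mathcal A$ contains a covector which is nonzero on $H^1(\mathfrak g_3)$. This is impossible for an invariant sheaf. ∎

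## 4. A regularized theta function

### 4.1. Definition

Let $F$, $\mathbb A$ and $\mathcal O$ be the function field, adeles and integral adeles of $X/\mathbb F_q$. Through residues, $\psi$ gives a character of $\Omega(\mathbb A)/\Omega(F)$.

Fix $\Omega^{1/2}$. It identifies $\mathrm{Bun}_{\mathrm{SL}_2}$ with the stack $\mathcal M$ of rank two bundles $M$ with $\det M\simeq\Omega$. Let $\mathcal M_N$ be the open substack where all line subbundles $A$ satisfy $\chi(A)\le N$. For $a>0$,
$$\#(\mathcal M_a\setminus\mathcal M_{a-1})=\frac{h\,q^{g-1-2a}}{q-1}.\tag{2}$$

Consider the Weil representation of $\mathrm{SL}_2(\mathbb A)\times\mathrm O(V_8)(\mathbb A)$ on Schwartz functions on $V_8\otimes\Omega^{1/2}(\mathbb A)$; see [MVW]. Let $\Theta$ be summation over rational points and $\varphi_0$ the characteristic function of the integral points. The function $\Theta((\gamma',\gamma)\varphi_0)$ descends to a function $\vartheta$ on $(\mathcal M\times\mathrm{Bun}_G)(\mathbb F_q)$.

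The bundle $\mathcal V=V_8\otimes M$ has an $\Omega$-valued symplectic form. A Lagrangian subbundle $\Lambda$ gives a quadratic form
$$\phi(s)=\tfrac12\langle\partial s,s\rangle\in H^1(\Omega)$$
on $H^0(\mathcal V/\Lambda)$, where $\partial$ is the connecting map to $H^1(\Lambda)$. The two Schrödinger models, which are related by Poisson summation, give
$$\vartheta=q^{-\chi(\mathcal V/\Lambda)/2}\sum_{s\in H^0(\mathcal V/\Lambda)}\psi(\phi(s))\tag{3}$$
in the following two cases.

* $\Lambda=V_8\otimes A$, for a line subbundle $A\subset M$. The prefactor is $q^{4\chi(A)}$.
* $\Lambda=U\otimes M$, for a reduction to $P$. The prefactor is $q^{-2b}$. Here $s$ is a map $U\to M$, and $\phi(s)=\langle e,\wedge^2s\rangle$, where $e\in H^1(\wedge^2U)$ is the extension class of $V_8$.

For a Schwartz function $\varphi$, integrate $\Theta(\gamma'\varphi)$ over the preimage of $\mathcal M_N$ in $\mathrm{SL}_2(F)\backslash\mathrm{SL}_2(\mathbb A)$, giving $\mathrm{SL}_2(\mathcal O)$ volume $1$. Far in the cusp only the zero vector contributes. There the integrand transforms under the Borel subgroup by $|t|^4$, while the measure has density $|t|^{-2}$. So for large $N$ the integral has the form
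$$I(\varphi)+I'(\varphi)\,q^{2N}.$$

A right translation alters the domain by a layer within bounded distance of height $N$. Passing from $N$ to $N+1$ multiplies the contribution of that layer by $q^2$. So only $I'$ changes, and $I$ is $\mathrm{SL}_2(\mathbb A)$-invariant.

Define $f(\gamma)=I(\gamma\varphi_0)$ for $\gamma\in G(\mathbb A)$. On a given open substack of finite type, (3) gives $\vartheta=q^{4a}$ on the stratum (2) when $a$ is large. Hence, for large $N$,
$$f=\sum_{M\in\mathcal M_N}\frac{\vartheta(M,\cdot)}{\#\mathrm{Aut}\,M}-\frac{h\,q^{2N+g+1}}{(q-1)(q^2-1)}.\tag{4}$$

Write $\mathcal M_N=[R/\mathrm{GL}_n]$, and stratify $R$ so that the universal bundle has a line subbundle on each stratum. By (3), the sum in (4) is a virtual trace function divided by $\#\mathrm{GL}_n(\mathbb F_q)$. Thus $f$ has a class $[f]$ on $\mathrm{Bun}_G$.

### 4.2. Hecke eigenvalues

**Lemma 4.2.1.** *For $x\in X(\mathbb F_q)$, the Hecke operator attached to $V$ at $x$ multiplies $f$ by $\sum_i\dim V(i)\,q^{i/2}$.*

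*Proof.* Work over $F_x$, with uniformizer $\varpi$, and call the operator $\mathsf T$. The decomposition $V_8=V_7\perp ke_0$ gives $\varphi_0=\varphi_7\otimes\varphi_1$. The metaplectic cover of $\mathrm{SL}_2(F_x)$ acts on both factors, and $G$ acts only on the first.

By 3.1(b), Lang's theorem and Hensel's lemma, $G(\mathcal O_x)$ is transitive on the primitive vectors of $V_7(\mathcal O_x)$ of any given norm. So $\mathsf T\varphi_7(w)$ depends only on the valuation of $w$ and on $Q(w)$. It is constant near $0$, and $Q$ is submersive away from $0$. It is therefore a finite linear combination of functions
$$\psi(cQ(w))\,\mathbf 1_{\varpi^nV_7(\mathcal O_x)}(w).$$
Up to scalars, these are metaplectic translates of $\varphi_7$.

In the $\mathrm{SL}_2(F_x)$-coinvariants we can move these translations to the second factor, and then average over $\mathrm{SL}_2(\mathcal O_x)$. This gives $\mathsf T\varphi_0\equiv\varphi_7\otimes\varphi'$ with $\varphi'$ fixed by $\mathrm{SL}_2(\mathcal O_x)$. Both $\varphi'$ and its Fourier transform are then supported in $\mathcal O_x$, so $\varphi'=\lambda\varphi_1$ for a scalar $\lambda$. Since $I$ is invariant, $\mathsf Tf=\lambda f$.

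To find $\lambda$, apply evaluation at $0$ in the Schrödinger model on $U^*\otimes F_x^2$. This functional is $\mathrm{SL}_2(F_x)$-invariant and nonzero on $\varphi_0$. It transforms under $P$ by $|\det_U|=|2\alpha+4\beta|$.

The half-sum of the positive roots is $3\alpha+5\beta$. So $\lambda$ is the eigenvalue on the normalized principal series with parameter $-\alpha-\beta$, which is conjugate to $\alpha+2\beta$. The cocharacter $2(\alpha+2\beta)$ of $\check T$ takes the value $2$ on the long simple root of $\check G$ and $0$ on the short one. It is the cocharacter of $\sigma$. ∎

## 5. Fourier coefficients

### 5.1. A smooth hyperplane section

Let $\mathcal S\to\mathcal B^d$ classify $M\in\mathcal M$ and $s:U\to M$ with $\wedge^2s\ne0$. Rescaling the isomorphism $\det M\simeq\Omega$ makes $\mathcal S$ a $\mathbb G_m$-torsor over $\mathcal Q$, the relative Quot scheme of rank two subsheaves of $U^*$ with determinant $\Omega^{-1}$.

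The function $\phi$ is homogeneous of degree one, so $\phi=0$ defines a closed substack $\mathcal H\subset\mathcal Q$. The map $\mathrm{pr}:\mathcal H\to\mathcal B^d$ is projective. Counting in the fibres over $\mathcal B^d$,
$$\sum_{\mathcal S}\psi(\phi)=q\,\#\mathcal H-\#\mathcal Q.$$

Insert the second case of (3) into (4) and separate the maps $s$ by rank. A map of rank one factors through a unique line subbundle $A\subset M$, and $\chi(A)$ is bounded below. For large $N$, the condition $M\in\mathcal M_N$ is then equivalent to $\chi(A)\le N$. We obtain on $\mathcal B^d$
$$\begin{aligned}f={}&q^{-2b}\Big(q\,\#\mathcal H-\#\mathcal Q+\sum_{\chi(A)\le N}q^{g-1-2\chi(A)}\,\#\mathbb P\mathrm{Hom}(U,A)+\#\mathcal M_N\Big)\\&-\frac{h\,q^{2N+g+1}}{(q-1)(q^2-1)} .\end{aligned}\tag{5}$$
Since $Z$ acts trivially on $U$, all terms except $q\,\#\mathcal H$ are invariant.

**Proposition 5.1.1.** *The stack $\mathcal H$ is smooth of pure dimension $\dim\mathcal B^d+4b+3g-5$.*

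*Proof.* Give $\mathcal V\times\Omega$ the Heisenberg law
$$(w,c)(w',c')=(w+w',\,c+c'+\tfrac12\langle w,w'\rangle).$$
Let $Y$ be its quotient on the right by $\Lambda=U\otimes M$. This is an $\Omega$-torsor over $\mathcal V/\Lambda$, and its pullback by a section $s$ has class $\pm\phi(s)$.

Let $\widetilde{\mathcal H}$ classify points of $\mathcal S$ together with a lift $\tilde s$ of $s$ to $Y$. It is an $H^0(\Omega)$-torsor over a $\mathbb G_m$-torsor over $\mathcal H$. Its deformations are governed by the complex
$$\mathfrak p\oplus\mathfrak{sl}(M)\longrightarrow\tilde s^*T_{Y/X}$$
in degrees $-1$ and $0$. It suffices to show that $\mathbb H^1$ vanishes; the dimension then follows from Riemann–Roch. By Serre duality, we must show that a map $\eta:\tilde s^*T_{Y/X}\to\Omega$ killing the image of $\mathfrak p\oplus\mathfrak{sl}(M)$ is zero.

There is an exact sequence $0\to\Omega\to\tilde s^*T_{Y/X}\to\mathcal V/\Lambda\to0$. Its retractions are the forms $dc-\frac12\langle w,dw\rangle$, one for each lift $w$ of $s$ to $\mathcal V$. The restriction $\eta|_\Omega$ is a scalar, which we may take to be $1$ or $0$.

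*Case 1: $\eta|_\Omega=1$.* We get a lift $w\in H^0(\mathcal V)$ with $\langle w,\xi w\rangle=0$ for all $\xi\in\mathfrak p\oplus\mathfrak{sl}(M)$. By (1), $\mathrm{Hom}(\mathfrak g/\mathfrak p,\Omega)=0$, so the same holds for all $\xi\in\mathfrak g$.

At the generic point of $X$ write $w=w_1\otimes m_1+w_2\otimes m_2$. The $w_i$ are independent because $\wedge^2s\ne0$. The condition for $\mathfrak{sl}(M)$ says that they span an isotropic plane. The condition for $\mathfrak g$ says that their projections to $V_7$ satisfy $w_1'\perp\mathfrak gw_2'$.

By 3.1(b), these projections are linearly dependent. The isotropic plane then contains $e_0$, which is absurd. (This is the familiar fact that the minimal orbit of $\mathfrak{so}_8$ misses $\mathfrak g^\perp$; compare [BK].)

*Case 2: $\eta|_\Omega=0$.* Then $\eta$ is the pairing with some $t\in H^0(U\otimes M)$. Suppose $t\ne0$. By (1), $H^0(\wedge^2U\otimes\Omega)=0$, so generically $t=u\otimes m_1$.

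Write $s=s_1\otimes m_1+s_2\otimes m_2$, where $s_2\ne0$. The condition for $\mathfrak{sl}(M)$ gives $s_2(u)=0$, and the condition for $\mathfrak p$ gives $s_2(\mathfrak pu)=0$.

Contracting $t$ with $s$ gives a nonzero global section $u\otimes s_2$ of $\mathrm{End}(U)\otimes\Omega$. By 3.1(a) it is strictly triangular for the flag. The bundle of strictly triangular endomorphisms has graded pieces $E,E,L$, so this contradicts (1). ∎

Let $\mathcal R=\mathrm{pr}_*\overline{\mathbb Q}_\ell[\dim\mathcal H]$, twisted so that it is pure of weight $0$. Translation by $z\in H^1(\mathfrak g_3)$ adds $\langle z,\wedge^2s|_{\mathfrak g_3}\rangle$ to $\phi(s)$. Also $\dim\mathcal H+2=\dim\mathcal Y+d$. So for $y\neq0$,
$$\operatorname{tr}\Phi\mathcal R=\pm q^{-(\dim\mathcal Y+d)/2}\,W,\qquad W=\sum_{(M,s):\ \wedge^2s|_{\mathfrak g_3}=y}\psi(\phi(s)).\tag{6}$$

### 5.2. Computation of $W$

If $y\ne0$, its kernel defines a reduction to $B$. Then $y$ becomes a map $\mathfrak g_{\alpha+3\beta}\to\Omega$, with an effective divisor $D$. Let $\mathcal Y_m$ be the locus where $\deg D=m$, and let $\mathcal L$ be the line bundle $\mathfrak g_\beta$.

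Represent the $B$-bundle by $\gamma=n\,u_\beta(\xi)\,t\in B(\mathbb A)$. Here $t\in T(\mathbb A)$, and $n$ lies in the subgroup generated by the positive roots other than $\beta$. Let $r\in\mathfrak r(\mathbb A)$ be the image of $n$. Generically, $y(e_1\wedge e_2)=0$, and $y(e_1\wedge e_3)$ is a nonzero rational differential $\omega$.

For a divisor $D'$, let $\tau(D')$ be the number of effective divisors $\le D'$.

**Proposition 5.2.1.** *One has*
$$W=q^{-\chi(\mathcal L)}\sum_{x\in F^3}\tau(D-D_1-D_2-D_3)\,\psi\big(\omega\,\Pi(x,r)\big),\tag{7}$$
*where $D_i$ is the polar divisor of $\xi-x_i$, viewed as an adelic section of $\mathcal L$.*

*Proof.* Let $\nu:\wedge^2U\to\Omega$ have generic rank two. The pairs $(M,s)$ with $\wedge^2s=\nu$ are the upper modifications of $U/\ker\nu$ with divisor $\operatorname{div}\nu$. Their number is
$$S(\nu)=\sum_{0\le D'\le\operatorname{div}\nu}q^{\deg D'}.$$
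We use the same formula for adelic forms, taking divisors with respect to $\wedge^2U(\mathcal O)$.

Put $\nu_0=\omega\,e_1^*\wedge e_3^*$. On the adelic Siegel parabolic define
$$a(\exp(e)\,l)=\psi(\nu_0(e))\,S(\nu_0\circ l),\qquad e\in\wedge^2U(\mathbb A),\ l\in\mathrm{GL}(U)(\mathbb A).$$
Let $u_0,u_1,u_2,u_3$ be the root homomorphisms for $\epsilon_1-\epsilon_4$, $\epsilon_1-\epsilon_2$, $\epsilon_3-\epsilon_4$, $\epsilon_3+\epsilon_4$. The last three commute, and we take them from the pinning. Put $u(x)=u_1(x_1)u_2(x_2)u_3(x_3)$, so that $u_\beta(\xi)=u(\xi,\xi,\xi)$.

The rational forms of rank two extending $y$ are, without repetition,
$$\nu=\omega\,(e_1^*+x_1e_2^*+ze_4^*)\wedge(e_3^*+x_2e_4^*)=\nu_0\circ u_0(z)u_1(x_1)u_2(x_2).$$
Hence $W=\sum_{z,x_1,x_2\in F}a(u_0(z)u_1(x_1)u_2(x_2)\gamma)$. For every $\gamma'$ we have
$$a(u_0(z)u_3(x_3)\gamma')=\psi(\pm\omega zx_3)\,a(u_0(z)\gamma').$$
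Poisson summation in $z$, with $\mathrm{vol}(\mathbb A/F)=1$, therefore gives
$$W=\sum_{x\in F^3}W_0(u(-x)\gamma),\qquad W_0(\gamma')=\int_{\mathbb A}a(u_0(z)\gamma')\,dz.$$

*The phase.* Let $\widetilde N\subset\mathrm{Spin}_8$ be the Heisenberg group formed by the positive roots involving $\epsilon_2-\epsilon_3$. Its $(\epsilon_1+\epsilon_3)$-coordinate, multiplied by $\omega$, defines a character of $\widetilde N(\mathbb A)$. The function $a$ transforms on the left by this character under every root subgroup of $\widetilde N$ except $u_0$. So $W_0$ does so under all of $\widetilde N(\mathbb A)$.

Moving $n$ to the left thus produces the $(\epsilon_1+\epsilon_3)$-coordinate of $\mathrm{Ad}(u(-x))r$. This is affine in each $x_i$, and it is symmetric by triality. On the diagonal it is the top component of $\exp(-\operatorname{ad}x_1)r$. These properties characterize $\Pi(x,r)$.

*The amplitude.* It remains to compute $W_0(u(x)t)$ for $x\in\mathbb A^3$, with polar divisors $D_i$. The coordinates of $\nu$ with indices $13,23,14,24,34$ are $\omega$ times $1,\ x_1,\ x_2,\ x_1x_2,\ -z$. Relative to the lattice defined by $t$, the first four have common divisor $D-D_1-D_2$. So
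$$W_0(u(x)t)=\sum_{0\le D'\le D-D_1-D_2}q^{\deg D'}\int_{\omega z\,\in\,\Omega\otimes\mathcal L^{-1}(-D')}\psi(\pm\omega zx_3)\,dz .$$
The integral is $q^{-\chi(\mathcal L)-\deg D'}$ if $D'\ge D_3$, and is zero otherwise. The sum is therefore $q^{-\chi(\mathcal L)}\tau(D-D_1-D_2-D_3)$. ∎

### 5.3. The intermediate extension

**Lemma 5.3.1.** *For fixed $d$ and $m\ge1$, one has $\sum_{\mathcal Y_m(\mathbb F_q)}|\operatorname{tr}\Phi\mathcal R|^2=O(q^{-1})$.*

*Proof.* On $\mathcal Y_m$ we have $\mathcal L\simeq\Omega\otimes L^{-1}(-D)$. So $\chi(\mathcal L)=d-m$, and $h^1(\mathcal L)=h^0(L(D))$ is at most $\kappa=\max(0,m-b+1)$.

The kernel of $E\to\mathcal L$ has degree $m-2b-2g+2$. By the definition of $\mathcal B^d$ this is $<-2g$. Thus $m<2b-2$, and so $2\kappa<m$.

We bound the sum by extending it to all $B$-bundles with these degrees and with a divisor $D$. The positive roots add up to $6(\alpha+2\beta)-2\beta$, so their total mass is
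$$O\big(q^{\,m+7(g-1)+6b+2\deg\mathcal L}\big)=O(q^{\dim\mathcal Y-m}).$$

Fix $t$ and $D$, and average $|W|^2$ over $r\in\mathfrak r(\mathbb A/F)$ and $\xi\in\mathbb A/F$. Two triples $x$ in (7) give the same character of $r$ only if they differ by a permutation. The values of $\tau$, and the number of triples $(D_i)$ with $\sum D_i\le D$, are bounded in terms of $m$.

Fix such a triple $(D_i)$. The number of possible $x_1$ has mean at most $q^{\chi(\mathcal L(D_1))}$. For $i=2,3$, the number of possible $x_i$ is always at most $q^{\chi(\mathcal L(D_i))+\kappa}$. By Plancherel, the mean of $|W|^2$ is
$$O\big(q^{-2(d-m)}\,q^{3(d-m)+m+2\kappa}\big)=O(q^{d+2\kappa}).$$
With (6), the sum is $O(q^{2\kappa-m})$. ∎

**Proposition 5.3.2.** *On $\mathcal B^d$, the complex $\mathcal R$ is the direct sum of $\mathcal K^d$ and an invariant complex. The $\mathcal K^d_\rho$ are distinct, irreducible, perverse and not invariant.*

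*Proof.* On $\mathcal Y_0$ we have $D=0$. The sum (7) then runs over triples of reductions of the $TU_\beta$-bundle to $T$, and (6) becomes
$$\pm q^{-(\dim\mathcal Y+3d)/2}\sum_x\psi(\omega\,\Pi(x,r)).$$
Up to sign, this is the trace of $\mathcal W^d$ normalized to be pure of weight $0$. Both classes have nonnegative coefficients, so they are equal, and $j^*\Phi\mathcal R\simeq\mathcal W^d$.

Now $\Phi\mathcal R$ is a sum of complexes $\mathcal A[-i]$ with $\mathcal A$ irreducible perverse. Those meeting $\mathcal Y_0$ add up to $j_{!*}\mathcal W^d$. Suppose that the generic point of the support of some summand lies in a stratum $\mathcal Y_m$ with $m\ge1$. Among all such summands choose one with $i$ maximal. Relative hard Lefschetz for $\mathrm{pr}$ gives $i\ge0$.

Let $\mathcal Z\subset\mathcal Y_m$ be a sufficiently small dense smooth open part of its support. Summands with larger support have stalks along $\mathcal Z$ in degrees $<i-\dim\mathcal Z$. So the top cohomology sheaf of $\Phi\mathcal R|_{\mathcal Z}$ is a nonzero local system, pure of weight $i-\dim\mathcal Z$. The other cohomology sheaves have smaller weights.

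By the trace formula and Deligne's bounds, $\sum_{\mathcal Z(\mathbb F_{q^n})}|\operatorname{tr}\Phi\mathcal R|^2$ does not tend to $0$ with $n$. This contradicts Lemma 5.3.1.

All remaining summands are thus supported on $y=0$, and applying $(\pi_{\mathcal Y})_!$ gives the first assertion. The second follows from Proposition 1.3.1, since the three ranks are positive and distinct for large $d$. ∎

## 6. Proof of Theorem 2.1.1

We first note a gluing principle. Suppose two complexes on $\mathrm{Bun}_G$ have finitely many irreducible perverse constituents and are isomorphic on every open substack of finite type. Then they are isomorphic.

Indeed, choose such an open $\mathcal U$ meeting the supports of all constituents. The spaces of morphisms over opens of finite type are finite-dimensional, so they satisfy the Mittag-Leffler condition. Some isomorphism over $\mathcal U$ therefore extends to a global morphism. Its cone vanishes on $\mathcal U$, hence everywhere.

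### 6.1. Descent

Write
$$[f]=v^{17(g-1)}\sum_{\mathcal A}n_{\mathcal A}[\mathcal A]+c\,[\overline{\mathbb Q}_\ell],$$
where $\mathcal A$ runs over the nonconstant irreducible perverse sheaves and $n_{\mathcal A},c\in\mathbb Q(v)$.

Pullback sends $[\mathcal A]$ to $v^\delta[\pi^\dagger\mathcal A]$. The term $q^{1-2b}\#\mathcal H$ of (5) has class $v^{2-4b+\dim\mathcal H}[\mathcal R]=v^{\delta+17(g-1)}[\mathcal R]$. So Proposition 5.3.2 gives, modulo invariant classes,
$$\sum_{\mathcal A}n_{\mathcal A}[\pi^\dagger\mathcal A]\equiv[\mathcal K^d_{\rm triv}]+2[\mathcal K^d_{\rm st}]+[\mathcal K^d_{\rm sgn}].\tag{8}$$

Take finitely many $\mathcal A$ with $n_{\mathcal A}\ne0$, and an open $\mathcal U$ of finite type meeting their supports. By Lemmas 3.3.1 and 3.4.1, for large $d$ each $\pi^\dagger\mathcal A$ is irreducible and not invariant, and it occurs in no other term on the left of (8). So it is one of the three $\mathcal K^d_\rho$.

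There are thus at most three such $\mathcal A$ in all. Applying the argument to all of them at once shows that there are exactly three, with coefficients $1,2,1$. They are the $\mathcal F_i$. Then $\pi^\dagger\mathcal F_{sr}\simeq\mathcal K^d$ for large $d$, and
$$[f]=v^{17(g-1)}[\mathcal F_{sr}]+c\,[\overline{\mathbb Q}_\ell].\tag{9}$$

Let $\mathcal F'$ be another complex with the same pullbacks up to shift. Over each $\mathcal U$, and for large $d$, the functor $\pi^\dagger$ is t-exact, conservative, and fully faithful on perverse sheaves. So a shift of $\mathcal F'$ is isomorphic to $\mathcal F_{sr}$ on $\mathcal U$. The shift is independent of $\mathcal U$ once $\mathcal F_{sr}|_{\mathcal U}\ne0$. The gluing principle completes the proof of (i).

### 6.2. The Hecke property and its defect

Put $\lambda(v)=\sum_i\dim V(i)v^i$. Let $\mu(v)$ be the same polynomial for the regular $\mathrm{SL}_2$; it is the eigenvalue of $\mathrm H_V$ on the constant sheaf. Lemma 4.2.1 and (9) give, on $X\times\mathrm{Bun}_G$,
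$$[\mathrm H_V\mathcal F_{sr}]=\lambda\,[\overline{\mathbb Q}_\ell\boxtimes\mathcal F_{sr}]+v^{-17(g-1)}c\,(\lambda-\mu)\,[\overline{\mathbb Q}_\ell].$$
By §3.2 and the gluing principle, this yields the isomorphism in (ii). The last coefficient is the Poincaré polynomial of $C(V)$.

To evaluate it at $v=1$, we need the polar part of $c$. Siegel's formula $\#\mathcal M=q^{3g-3}\zeta_X(2)$ and (2) show that $\#\mathcal M_N$ has class
$$\frac{(1+v^3)^{2g}-(1+v)^{2g}v^{2g-2-4N}}{(v^2-1)(v^4-1)}.$$
This has at most a simple pole at $v=1$. The other terms in the parentheses of (5) count points of projective schemes over $\mathcal B^d$, so their classes have coefficients in $\mathbb Z[v^{\pm1}]$. Comparing (5) with (9) gives
$$\lim_{v\to1}(v^2-1)(v^4-1)\,c=-4^g.$$

The squared length of $3\alpha+5\beta$ is seven times that of $\alpha+2\beta$. So the sum of the squared weights of $V$ for the regular $\mathrm{SL}_2$ is seven times that for $\sigma$. Hence
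$$\lambda-\mu=-3(v-1)^2\sum_ii^2\dim V(i)+O((v-1)^3).$$
Since $(v^2-1)(v^4-1)\sim8(v-1)^2$, we obtain $\dim C(V)=\frac38\,4^g\sum_ii^2\dim V(i)$. This proves (ii).

**Remark 6.2.1.** For $X=\mathbb P^1$, the sheaf $\mathcal F_{sr}$ vanishes at the trivial bundle, and (4) gives
$$c=-\frac{q^2-q+1}{q(q-1)(q^2-1)},\qquad q=v^2.$$
For $\dim V=7$, it follows that $C(V)$ is $H^*(\mathbb P^5)$ up to shift.

### 6.3. An exact eigensheaf

We work with bounded below complexes having constructible cohomology sheaves. Call such a complex *constant* if its cohomology sheaves are constant, and *acyclic* if its cohomology on $\mathrm{Bun}_G$ vanishes.

By Lemma 3.4.1, constant complexes are stable under cones, and $H^1(\mathrm{Bun}_G,\overline{\mathbb Q}_\ell)=0$. A perverse sheaf has finite-dimensional cohomology in each degree $i$, since removing a closed substack of dimension $<-i-1$ does not change that group.

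Start with $K_{n_0}=\mathcal F_{sr}$, where $n_0=-\dim\mathrm{Bun}_G$, and set
$$K_{n+1}=\mathrm{Cone}\big(H^n(\mathrm{Bun}_G,K_n)\otimes\overline{\mathbb Q}_\ell[-n]\to K_n\big).$$
Since $\mathrm{Bun}_G$ is connected with $H^1=0$, induction shows that $H^i(\mathrm{Bun}_G,K_n)=0$ for $i<n$.

The cone of $K_n\to K_{n+1}$ lies in degree $n-1$, so the truncations of the $K_n$ stabilize. Let $\widetilde{\mathcal F}_{sr}$ be their homotopy colimit. It is acyclic, and $\mathcal F_{sr}\to\widetilde{\mathcal F}_{sr}$ has constant cone. It is nonzero because $\mathcal F_{sr}$ is not constant.

A constant complex is the colimit of its truncations, so it has no nonzero morphism to an acyclic complex. Consequently, for a given complex $K$, an acyclic complex receiving a map from $K$ with constant cone is unique up to isomorphism.

The functor $\mathrm H_{V,x}$ preserves constant complexes, and so does its left adjoint $\mathrm H_{V^*,x}$. It therefore preserves acyclic complexes. By (ii), both $\mathrm H_{V,x}\widetilde{\mathcal F}_{sr}$ and $V_\sigma\otimes\widetilde{\mathcal F}_{sr}$ receive a map with constant cone from $\mathrm H_{V,x}\mathcal F_{sr}$. Both are acyclic, so they are isomorphic. This proves (iii). ∎

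## 7. The Thom–Boardman stratification

*Proof of Theorem 2.2.1.* The rank of $dm$ at $([f_i])$ is $\dim(\sum_iV_i/f_i)-1$; see [Ye, §3.2]. We show that the locus where the rank is at most $r$ has dimension at most $r$.

*Reduction to a curve.* Let $R$ be the $k$-algebra generated by the $V_i$; we may assume $R\ne k$. Choose finitely many closed points of $\operatorname{Spec}R$ such that evaluation at them is injective on $\sum V_i$. Choose an irreducible curve through these points.

Restriction to the curve leaves the spaces $\mathbb P(V_i)$ unchanged. It can only lower $\dim\sum_iV_i\prod_{j\ne i}f_j$, and hence the rank. So we may assume that $K=k(C)$ for a smooth projective curve $C$, and that $V_i\subset H^0(C,\mathcal O(D_i))$.

*Moving one zero at a time.* The maps $[f_i]\mapsto\operatorname{div}f_i+D_i$ embed $\prod\mathbb P(V_i)$ in a product of symmetric powers of $C$. Let $Y$ be an irreducible subvariety of dimension $n$ on which the rank is at most $r$. Choose an irreducible $Y'$ in a power of $C$, finite and surjective over $Y$.

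Let $x_1,\dots,x_l:Y'\to C$ be the distinct coordinate maps. Then
$$\operatorname{div}f_i(z)+D_i=\sum_am_{ia}\,x_a(z)\qquad(z\in Y'),$$
and for each $a$ some $m_{ia}$ is positive. Number the maps so that $(x_1,\dots,x_n):Y'\to C^n$ is generically finite. Fix a point $z$ at which it is quasi-finite and at which all the $x_a(z)$ are distinct.

For each $j\le n$, there is an irreducible curve through $z$ on which $x_j$ varies while the other $x_a$ with $a\le n$ stay constant. Take a general point $z'$ on it, and an index $i$ with $m_{ij}>0$. The function $f_i(z')/f_i(z)$ lies in $V_i/f_i(z)$ and has divisor
$$\sum_am_{ia}\big(x_a(z')-x_a(z)\big).$$
Since $z'$ is general, $x_a(z')\ne x_{a'}(z)$ whenever $a\ne a'$. So this function has a pole at $x_j(z)$ and no pole at the other $x_a(z)$ with $a\le n$.

These $n$ functions and the constant $1$ are linearly independent. The rank at $z$ is therefore at least $n$, and $n\le r$. ∎

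## References

[Ar] J. Arthur, *Unipotent automorphic representations: conjectures*, Astérisque 171–172 (1989), 13–71.

[Ba] O. Barrett, *The singular support of an ℓ-adic sheaf*, arXiv:2309.02587.

[BBD] A. Beilinson, J. Bernstein, P. Deligne, *Faisceaux pervers*, Astérisque 100 (1982).

[Be] A. Beilinson, *Constructible sheaves are holonomic*, Selecta Math. 22 (2016).

[BF] P. Belkale, N. Fakhruddin, *Triviality properties of principal bundles on singular curves*, arXiv:1509.06425.

[BK] R. Brylinski, B. Kostant, *Nilpotent orbits, normality, and Hamiltonian group actions*, J. Amer. Math. Soc. 7 (1994).

[BV] T. Browning, P. Vishe, *Rational curves on smooth hypersurfaces of low degree*, Algebra Number Theory 11 (2017).

[BZSV] D. Ben-Zvi, Y. Sakellaridis, A. Venkatesh, *Relative Langlands duality*, arXiv:2409.04677.

[DS] V. Drinfeld, C. Simpson, *B-structures on G-bundles and local triviality*, Math. Res. Lett. 2 (1995).

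[Fa] G. Faltings, *Algebraic loop groups and moduli spaces of bundles*, J. Eur. Math. Soc. 5 (2003).

[GGJ] W. T. Gan, N. Gurevich, D. Jiang, *Cubic unipotent Arthur parameters and multiplicities of square integrable automorphic forms*, Invent. Math. 149 (2002), 225–265.

[GLR] D. Gaitsgory, V. Lafforgue, S. Raskin, *The unramified Arthur–Ramanujan conjecture*, arXiv:2612.29494.

[HMS] J.-S. Huang, K. Magaard, G. Savin, *Unipotent representations of $G_2$ arising from the minimal representation of $D_4^E$*, J. reine angew. Math. 500 (1998), 65–81.

[Ka] N. Katz, *Moments, monodromy, and perversity*, Ann. of Math. Studies 159 (2005).

[La] R. Langlands, *On the functional equations satisfied by Eisenstein series*, Lecture Notes in Math. 544 (1976).

[LL] V. Lafforgue, S. Lysenko, *Geometrizing the minimal representations of even orthogonal groups*, Represent. Theory 17 (2013), 263–325.

[MVW] C. Mœglin, M.-F. Vignéras, J.-L. Waldspurger, *Correspondances de Howe sur un corps p-adique*, Lecture Notes in Math. 1291 (1987).

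[RS] S. Rallis, G. Schiffmann, *Theta correspondence associated to $G_2$*, Amer. J. Math. 111 (1989).

[Ye] L. Ye, *Faisceau automorphe unipotent pour $\mathrm G_2$, nombres de Franel, et stratification de Thom-Boardman*, arXiv:2002.00608.

[Za] D. Zagier, *The Rankin–Selberg method for automorphic functions which are not of rapid decay*, J. Fac. Sci. Univ. Tokyo 28 (1981).
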